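\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\meanint}{{\int{\mkern-19mu}-}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{The Dirichlet problem in Lipschitz domains with data in Besov spaces
for non-coercive elliptic systems: necessary and sufficient conditions
\thanks{{\it Math Subject Classification.} 35J58, 35J40, 35B65, 47A53.
\newline {\it Key words}: higher order elliptic systems, Shapiro--Lopatinskii
condition, Besov spaces, VMO, Reifenberg flatness, Cosserat spectrum}}
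\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maz'ya, Mitrea and Shaposhnikova solved the Dirichlet problem with Besov data
for coercive systems of any order in a Lipschitz domain, provided the
coefficients and the unit normal have small mean oscillations. We replace
coercivity by ellipticity and the Shapiro--Lopatinskii condition. The problem
is then Fredholm, with the same kernel and cokernel as in the energy space.

We also find the exact smoothness which this theory requires. For any single
Besov space, the algebraic conditions imply the Fredholm property for all
systems with coefficients in a given algebra if and only if the algebra lies in
VMO and the boundary is Reifenberg flat with vanishing constant.
\end{abstract}

\section{Introduction}

When the coefficients and the boundary are smooth, the theory of Agmon, Douglis
and Nirenberg {\bf\cite{ADN}} reduces the solvability of a boundary value
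problem to algebra: the problem is Fredholm exactly when the system is elliptic
and the Shapiro--Lopatinskii condition holds. V.\,Maz'ya, M.\,Mitrea and
T.\,Shaposhnikova {\bf\cite{MMS}} proposed to carry this theory over to
minimally smooth data, and did so for the Dirichlet problem for coercive
systems. Here we remove the coercivity, and we determine the smoothness under
which the algebraic criterion survives. We first fix some notation.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz domain with unit
normal $\nu$, and let $\rho(X):={\rm dist}(X,\partial\Omega)$. For a
$\CC^l$-valued function $u$, let $\nabla_mu$ be the tensor of all derivatives
$\partial_{i_1}\cdots\partial_{i_m}u$, and let $\nabla_m^*$ be the formal
adjoint of $\nabla_m$. We consider the operator and the form
\begin{equation}\label{op}
\LL u:=\nabla_m^*(A(X)\nabla_mu),\qquad
\LL(u,v):=\int_\Omega\langle A\nabla_mu,\nabla_mv\rangle\,dX,
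\end{equation}
where $A$ is a measurable complex matrix function with $|A|\le\kappa^{-1}$.
Throughout,
\[
1<p<\infty,\qquad p'=p/(p-1),\qquad 0<s<1,\qquad a=1-s-1/p .
\]
The Dirichlet problem is
\begin{equation}\label{DP}
\LL u=\mathcal F\ \text{ in }\Omega,\qquad
{\rm Tr}\,\partial^\alpha u=f_\alpha\ \text{ on }\partial\Omega,\quad
|\alpha|\le m-1 .
\end{equation}
As in {\bf\cite{MMS}}, the solution belongs to $W^{m,a}_p(\Omega)$, which means
that $\rho^a\nabla_ku\in L_p(\Omega)$ for $k\le m$. The right-hand side is
$\mathcal F=\nabla_m^*F$ with $\rho^aF\in L_p(\Omega)$. The array $(f_\alpha)$
belongs to $\dot B^{m-1+s}_p(\partial\Omega)$, the closure in the Besov space
$B^s_p(\partial\Omega)$ of the arrays coming from smooth functions. One may
equivalently prescribe $m$ normal derivatives {\bf\cite[\S6.4]{MMS}}. We call
(\ref{DP}) {\it Fredholm}, or {\it well-posed}, if the map from $u$ to the data
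is Fredholm, or an isomorphism.

The roughness of the coefficients is measured by
\[
\{A\}_{\Osc}:=\limsup_{r\to0}\ \sup_{X\in\Omega}\
\meanint_{B(X,r)\cap\Omega}\ \meanint_{B(X,r)\cap\Omega}|A(Y)-A(Z)|\,dYdZ .
\]
Thus $A\in{\rm VMO}(\Omega)$ means $\{A\}_{\Osc}=0$. The quantity
$\{\nu\}_{\Osc}$ is defined likewise on $\partial\Omega$. For
$X\in\partial\Omega$, let $b(X,r)$ be the least $b\ge0$ for which there is a
unit vector $e=e(X,r)$ with
\begin{equation}\label{slab}
\{Y\in B(X,r):(Y-X)\cdot e>br\}\subset\Omega\cap B(X,r)
\subset\{Y:(Y-X)\cdot e>-br\}.
\end{equation}
The infinitesimal Reifenberg flatness of $\Omega$ is
\[
\bb(\Omega):=\limsup_{r\to0}\ \sup_{X\in\partial\Omega}b(X,r).
\]

For a constant matrix $A$ we write $L_A$ for the operator (\ref{op}) and
$L_A(\xi)$ for its symbol. Let $H_e:=\{X:X\cdot e>0\}$, and regard $L_A$ as a map
from the completion of $C_0^\infty(H_e)$ in the norm $\|\nabla_mu\|_{L_2}$ to
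its antidual. Set
\[
\mu(A):=\min_{|\xi|=|\eta|=1}|L_A(\xi)\eta|,\qquad
\mu(A,e):=\|L_A^{-1}\|^{-1},
\]
with $\mu(A,e):=0$ if there is no inverse. Then $\mu(A,e)>0$ if and only if
$L_A$ is elliptic and satisfies the Shapiro--Lopatinskii condition in $H_e$
(Lemma~\ref{lop}). Let $\bar A(X)$ be the mean of $A$ over $B(X,\rho(X))$. In
place of coercivity we assume that
\begin{align}
\mu(A(X))&\ge\kappa\quad\text{for a.e. }X\in\Omega,\label{E}\\
\mu(\bar A(X),\nabla\rho(X))&\ge\kappa\quad\text{for a.e. $X\in\Omega$
in a neighborhood of }\partial\Omega .\label{L}
\end{align}

Our main result is the following.

\begin{theorem}\label{T1}
There is $c=c(n,m,l,\kappa)>0$ such that, if {\rm(\ref{E})}, {\rm(\ref{L})}
hold and
\begin{equation}\label{small}
\{A\}_{\Osc}\le\frac{c}{pp'},\qquad \{A\}_{\Osc}+\bb(\Omega)\le c\,s(1-s),
\end{equation}
then the problem {\rm(\ref{DP})} is Fredholm. Its null-solutions, and those of
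the adjoint problem, are the same as for $p=2$, $s=1/2$. In particular, it is
well-posed in $W^{m,a}_p(\Omega)$ if and only if it is well-posed in
$W^m_2(\Omega)$. Its index is that of the smooth problem obtained by mollifying
$A$ and $\Omega$ as in \S{\rm4.2}.
\end{theorem}

The main theorem of {\bf\cite{MMS}} asserts well-posedness when
$\Re\,\LL(u,u)\ge\kappa\|\nabla_mu\|^2_{L_2}$ on $C^\infty_0(\Omega)$ and
\begin{equation}\label{old}
\{\nu\}_{\Osc}+\{A\}_{\Osc}\le c\,s(1-s)\bigl(pp'+s^{-1}(1-s)^{-1}\bigr)^{-1}.
\end{equation}
There $c$ also depends on the Lipschitz constant of $\Omega$, and the factor
$s(1-s)$ may be dropped if $m=1$. We check in \S6.1 that this is a special case
of Theorem~\ref{T1}.

The next two theorems are converses. The first concerns the algebraic
conditions.

\begin{theorem}\label{T2}
Let $A\in L_\infty\cap{\rm VMO}(\Omega)$ and $\bb(\Omega)=0$. The problem
{\rm(\ref{DP})} is Fredholm for one pair $(p,s)$ if and only if
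{\rm(\ref{E})} and {\rm(\ref{L})} hold for some $\kappa>0$. It is then Fredholm
for all pairs.
\end{theorem}

The second identifies the minimal smoothness. Call a system with bounded
coefficients {\it pointwise regular} if, for some $\kappa>0$, it satisfies
(\ref{E}), and (\ref{L}) with $A(X)$ in place of $\bar A(X)$.

\begin{theorem}\label{T3}
Fix $m$, $p$ and $s$. Let $\Omega$ be a bounded Lipschitz domain, and let
$\mathfrak A$ be a subalgebra of $L_\infty(\Omega)$ which contains the constants
and is closed under complex conjugation. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The problem {\rm(\ref{DP})} is Fredholm for every pointwise
regular system of order $2m$, of any size $l$, with coefficients in
$\mathfrak A$.
\item[\rm(ii)] $\mathfrak A\subset{\rm VMO}(\Omega)$ and $\bb(\Omega)=0$.
\end{itemize}
\end{theorem}

Question~II of {\bf\cite{MMS}} asks which Lipschitz domains and operators go
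with a given Besov space. Theorems~\ref{T2} and \ref{T3} answer it in the
Agmon--Douglis--Nirenberg setting, and the answer does not depend on the space.

Let us describe the related work known to us. For coercive operators, small
mean oscillations and Reifenberg flatness were combined by S.-S.\,Byun and
L.\,Wang {\bf\cite{BW}}. H.\,Dong and D.\,Kim {\bf\cite{DK1}}, {\bf\cite{DK2}}
treated higher order systems, Muckenhoupt weights, and coefficients merely
measurable in one direction. So the passage from $\{\nu\}_{\Osc}$ to
$\bb(\Omega)$ is known, qualitatively, in the coercive case. A linear dependence
on $1/(pp')$ was obtained for second order equations in {\bf\cite{BBDL}}.
A.\,Barton {\bf\cite{Ba}} extended the range of {\bf\cite{MMS}} to $p\le1$, and
real second order equations in much rougher domains are studied in
{\bf\cite{BMP}}.

The Shapiro--Lopatinskii condition has been used with VMO coefficients by
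D.\,Guidetti {\bf\cite{Gu}} and by H.\,Dong and C.\,Gallarati {\bf\cite{DG}},
for non-divergence operators and smooth or flat boundaries. Boundaries described
by Sobolev multipliers are treated in {\bf\cite{MS}}. Layer potentials apply to
certain non-coercive second order systems with constant coefficients when the
normal is close to VMO {\bf\cite{MMM}}. Theorem~\ref{T3} is in the spirit of
A.\,Uchiyama's theorem on compact commutators {\bf\cite{Uc}}, and of the
characterization of domains with VMO normal by compactness of singular
integrals in {\bf\cite{HMT}}. Its geometric half uses the Cosserat operator.
The essential spectrum of this operator was found by S.\,Mikhlin
{\bf\cite{Mi}} for smooth domains, and corners are known to enlarge it
{\bf\cite{CCDL}}.

Without coercivity there is no energy estimate to start from, and even
Caccioppoli's inequality has to be proved. We obtain both from a comparison with
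half-space problems in a weak norm. A Campanato iteration, of the kind used for
rough boundaries in {\bf\cite{KP}} and {\bf\cite{Zh}}, then gives decay at the
boundary. Running it twice makes the loss of exponent linear in $\bb(\Omega)$.
For the converse we encode polynomials in the solution operator of $\Delta^m$ as
large systems. This is the linearization device familiar from operator algebras
(cf.\ {\bf\cite{HT}}). It shows that every blow-up of $\Omega$ inherits the
operator identities of the half-space, and one of these forces flatness.

Section~2 deals with constant coefficients, and Section~3 with local estimates.
The Fredholm property is proved in Section~4. Section~5 studies blow-ups of the
domain, and Section~6 completes the proofs.

\section{Constant coefficient systems in the half-space}

\subsection{Preliminaries}

A {\it special} Lipschitz domain has the form
$\{(x,y)\in\RR^{n-1}\times\RR:y>\varphi(x)\}$ in some Cartesian coordinates,
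with $\varphi$ Lipschitz. If $G$ is a bounded or special Lipschitz domain with
distance function $\rho$, let $V^{m,a}_p(G)$ be the space with the norm
\[
\sum_{k\le m}\|\rho^{a+k-m}\nabla_ku\|_{L_p(G)},
\]
and let $V^{-m,a}_p(G)$ be the antidual of $V^{m,-a}_{p'}(G)$. We write
$\XX=\XX(G)$ for the space with the norm $\|\rho^aF\|_{L_p(G)}$. On
$V(G):=V^{m,0}_2(G)$ we use the norm $\|\nabla_mu\|_{L_2}$, with dual norm
$\|\cdot\|_{-m}$. Elements of $V(G)$ are extended by zero.

We need three facts from {\bf\cite{MMS}}.
\begin{itemize}
\item[(a)] (\S5.3, \S6.1.) $C_0^\infty(G)$ is dense in $V^{m,a}_p(G)$, and by
Hardy's inequality $\|\nabla_mu\|_\XX$ is an equivalent norm. Hence
$V^{-m,a}_p(G)=\nabla_m^*\XX$.
\item[(b)] (Proposition 6.5.) The trace maps $W^{m,a}_p(\Omega)$ onto
$\dot B^{m-1+s}_p(\partial\Omega)$, has a bounded right inverse, and has kernel
$V^{m,a}_p(\Omega)$.
\item[(c)] (Lemma 5.1.) If $G$ is special and $\|\nabla\varphi\|_{L_\infty}$ is
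small enough, depending on $n,m,p,s$, then
$(-\Delta)^m:V^{m,a}_p(G)\to V^{-m,a}_p(G)$ is an isomorphism. Its inverse
agrees with the one for $p=2$, $a=0$ on common data.
\end{itemize}
By (b), the problem (\ref{DP}) is Fredholm if and only if
\begin{equation}\label{map}
\LL:V^{m,a}_p(\Omega)\longrightarrow V^{-m,a}_p(\Omega)
\end{equation}
is, and the two have the same kernel and index. The adjoint of (\ref{map}) is
$\LL^*=\nabla_m^*A^*\nabla_m$, with $(p,s)$ replaced by $(p',1-s)$.

\subsection{The Shapiro--Lopatinskii condition}

In the rest of this section $A$ is constant. The number $\mu(A,e)$ is the
distance from $L_A$ to the non-invertible operators. Rotating $e'$ to $e$, we
see that
\begin{equation}\label{lip}
|\mu(A,e)-\mu(A',e')|\le|A-A'|+C|A|\,|e-e'|,\qquad
|\mu(A)-\mu(A')|\le|A-A'|.
\end{equation}
Both quantities are unchanged when $A$ is replaced by $A^*$. The next lemma is
classical.

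\begin{lemma}\label{lop}
We have $\mu(A,e)>0$ if and only if $\mu(A)>0$ and, for every nonzero
$\xi\perp e$, the system $L_A(\xi-ie\,\partial_t)w=0$ has exactly one solution
which decays as $t\to+\infty$ and has prescribed $w(0),\dots,w^{(m-1)}(0)$.
These conditions hold whenever $L_A:V^{m,a}_p(H_e)\to V^{-m,a}_p(H_e)$ is an
isomorphism for some $(p,s)$.
\end{lemma}

\begin{proof}
Let $e=e_n$, and suppose that $L_A$ is such an isomorphism. Below, $\chi$ is a
cut-off function and $N\to\infty$. If $L_A(\xi)\eta=0$ for unit vectors $\xi$
and $\eta$, then $\chi(X)e^{iN\xi\cdot X}\eta$ has norm of order $N^m$, while
its image has norm $O(N^{m-1})$. Hence $\mu(A)>0$. If $w\ne0$ is a decaying
solution with zero data, then $L_A$ reduces the norm of
$\chi(x/N)e^{ix\cdot\xi}w(y)$ by a factor $O(1/N)$. So the decaying solutions
are determined by their data, and form a space of dimension at most $ml$. The
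same holds for $A^*$. The characteristic roots for $A$ and $A^*$ are complex
conjugate, so the two dimensions add up to $2ml$. Both therefore equal $ml$.

Conversely, assume the algebraic conditions. For $|\xi|=1$ the ordinary
differential operator maps $\mathring W^m_2(\RR_+)$ bijectively onto
$W^{-m}_2(\RR_+)$: solve on the line, and then correct the data. The inverses
are uniformly bounded by compactness. Homogeneity and Plancherel's theorem give
$\mu(A,e)>0$.
\end{proof}

\subsection{Regularity up to the boundary}

From now on $c$ and $C$ depend only on $n,m,l,\kappa$, while $C'$ may also
depend on the domain, the operator, $p$ and $s$. We write $B_r=B(0,r)$ and
$B^+_r=B_r\cap H_{e_n}$.

Suppose that $|A|\le\kappa^{-1}$, $\mu(A)\ge\kappa/2$ and
$\mu(A,e_n)\ge\kappa/2$. Let $v\in W^m_2(B_1)$ vanish outside $B_1^+$ and
satisfy $L_Av=g$ in $B_1^+$. The local estimates of {\bf\cite{ADN}} take the form
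\begin{equation}\label{reg}
\|v\|_{W^{m+1}_2(B^+_{1/2})}\le C\bigl(\|g\|_{L_2(B_1^+)}+\|v\|_{L_1(B_1)}\bigr),
\end{equation}
with similar bounds for all derivatives when $g=0$. The usual proof by
tangential difference quotients applies to these weak solutions and gives
uniform constants. Indeed, it uses only the invertibility of $L_A(e_n)$ and the
inequality $\|\chi v\|_{W^m_2}\le C(\|\chi g\|_{-m}+\|v\|_{W^{m-1}_2})$, which
follows from the definition of $\mu(A,e_n)$.

If $g=0$, all derivatives of $v$ of order at most $m$, except $\partial_n^mv$,
vanish at the origin. By Taylor's formula there is $\mathbf c\in\CC^l$ with
\begin{equation}\label{taylor}
|\mathbf c|+\sup_{Y\in B_{1/2}}|Y|^{-m-1}\,|v(Y)-\mathbf c\,(Y_n)_+^m|
\le C\|v\|_{L_1(B_1)} .
\end{equation}
Note that $\mathbf c\,(Y_n)_+^m$ is itself such a solution.

\section{Local estimates for variable coefficient systems}

\subsection{Preliminaries}

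Assume (\ref{E}) and (\ref{L}), and put $p^*:=\max(p,p')$. Fix
$\delta>\{A\}_{\Osc}+\bb(\Omega)$ and $\delta_0\in(\{A\}_{\Osc},\delta]$, and
suppose that $\delta\le c$ and $\delta_0\le c/p^*$ for a sufficiently small $c$.
Choose $R_0$ so that, for $r\le R_0$,
\begin{equation}\label{S1}
\meanint_{B(X,r)\cap\Omega}|A-A_{X,r}|\,dY\le\delta_0\quad(X\in\overline\Omega),
\qquad b(X,r)\le\delta\quad(X\in\partial\Omega).
\end{equation}
Here $A_{X,r}$ is the mean of $A$ over $B(X,r)\cap\Omega$.

Let $X\in\partial\Omega$ and $e=e(X,r)$. For almost every $Y$ we have
$\nabla\rho(Y)=(Y-Z)/\rho(Y)$, where $Z$ is the nearest boundary point. If
$Y\in\Omega\cap B(X,r/2)$, then (\ref{slab}) gives
$(Y-Z)\cdot e\ge\rho(Y)-2\delta r$. Consequently
\begin{equation}\label{grad}
|\nabla\rho(Y)-e|\le C\sqrt\delta\quad\text{for a.e. }
Y\in\Omega\cap B(X,r/2)\text{ with }\rho(Y)\ge r/100 .
\end{equation}
For such $Y$ also $|\bar A(Y)-A_{X,r}|\le C\delta$. By (\ref{lip}), after
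decreasing $R_0$,
\begin{equation}\label{S2}
\mu(A_{X,r})\ge\kappa/2,\qquad\mu(A_{X,r},e(X,r))\ge\kappa/2
\qquad(X\in\partial\Omega,\ r\le R_0).
\end{equation}
Condition (\ref{L}) enters below only through (\ref{S2}). Everything applies
equally to $\LL^*$.

We say that $u$ {\it solves $\LL u=\nabla_m^*F$ in a ball $B$} if
$u\in W^m_2(B)$, $u=0$ on $B\setminus\Omega$, $F\in L_2(B)$, and the equation
holds in $B\cap\Omega$. If $F=0$, we call $u$ a {\it null-solution in $B$}. Set
\[
[f]_{q,B}:=\Bigl(\meanint_B|f|^q\Bigr)^{1/q},\qquad
M_qf(Y):=\sup_{B\ni Y}\,[f]_{q,B}.
\]
For real $\chi\in C_0^\infty(B)$, and $v\in W^m_2(B)$ vanishing outside
$\Omega$,
\begin{equation}\label{cut}
\LL(\chi u,v)=\int\langle F,\nabla_m(\chi v)\rangle+\mathcal R_A(u,v),\qquad
\mathcal R_A(u,v):=\LL(\chi u,v)-\LL(u,\chi v).
\end{equation}
Every term of $\mathcal R_A$ has fewer than $m$ derivatives on $u$ or on $v$.

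\begin{lemma}\label{cacc}
Let $B$ be a ball of radius $r\le R_0/2$, and suppose that
\begin{equation}\label{infsup}
\|\nabla_mw\|_{L_2}\le K\|\LL w\|_{-m}\quad
\text{for all $w\in V(\Omega)$ supported in }B .
\end{equation}
If $\delta$ is small enough in terms of $K,n,m,l,\kappa$, every solution of
$\LL u=\nabla_m^*F$ in $B$ satisfies
\begin{equation}\label{C}
[\nabla_mu]_{2,\frac12B}\le C_K\bigl([F]_{2,B}+r^{-m}[u]_{1,B}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take a ball $B'\subset B$ which meets $\Omega$, and rescale its radius $t$ to
$1$. Let $\chi\in C_0^\infty(B')$ equal $1$ on $\frac12B'$. By (\ref{infsup})
there is $v\in V(\Omega)$ of norm $1$ with
$\|\nabla_m(\chi u)\|_{L_2}\le K|\LL(\chi u,v)|$. We may assume that
$\|v\|_{W^m_2(B')}\le C$. If $B'\subset\Omega$, this is achieved by subtracting
a polynomial of degree less than $m$. Otherwise it follows from (\ref{slab}) and
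Poincar\'e's inequality.

By (\ref{S1}) and the boundedness of $A$, there is a constant matrix $A_0$ with
$\|A-A_0\|_{L_{2n}(B'\cap\Omega)}\le C\delta^{1/(2n)}$. We estimate
$\mathcal R_{A-A_0}$ by Sobolev's inequality, and $\mathcal R_{A_0}$ by one
integration by parts. This gives
\[
|\mathcal R_A(u,v)|\le C\delta^{1/(2n)}\|u\|_{W^m_2(B')}+C\|u\|_{W^{m-1}_2(B')}.
\]
Interpolate the intermediate derivatives and undo the scaling. For any given
$\varepsilon>0$, and $\delta$ small, we obtain
\[
\|\nabla_mu\|_{L_2(\frac12B')}\le\varepsilon\|\nabla_mu\|_{L_2(B')}
+C_{K,\varepsilon}\bigl(\|F\|_{L_2(B)}+t^{-m-n/2}\|u\|_{L_1(B)}\bigr).
\]
Let $S<\infty$ be the supremum of $t^{m+n/2}\|\nabla_mu\|_{L_2(\frac12B')}$ over
all $B'\subset B$. Cover $\frac12B'$ by a bounded number of balls of radius
$t/8$ centered in it, and apply the last inequality to their doubles. Then
$S\le C\varepsilon S+C_{K,\varepsilon}(r^{m+n/2}\|F\|_{L_2(B)}+\|u\|_{L_1(B)})$.
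Choosing $C\varepsilon\le1/2$ proves (\ref{C}).
\end{proof}

\subsection{Interior estimates}

Call a ball $B$ {\it interior} if $2\sqrt nB$ lies in $\Omega$ and has radius at
most $R_0$. The next proof uses the sharp function, as in {\bf\cite{Kr}} and
{\bf\cite{BBDL}}.

\begin{lemma}\label{int}
A solution of $\LL u=\nabla_m^*F$ in an interior ball $B$ satisfies
{\rm(\ref{C})} with $C_K=C$, and also
\begin{equation}\label{Lp}
[\nabla_mu]_{p^*,\frac12B}\le C'\bigl([\nabla_mu]_{2,B}+[F]_{p^*,B}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Extend $A$ by even reflections from a cube circumscribed about $B$ to $\RR^n$.
The extension satisfies (\ref{E}) and has BMO seminorm at most $C\delta_0$.
Suppose first that $u\in W^m_2(\RR^n)$ solves the equation in $\RR^n$, with
$F\in L_2\cap L_q$ and $2\le q\le p^*$. We claim that $f:=\nabla_mu$ satisfies
\begin{equation}\label{whole}
\|f\|_{L_q}\le Cq\|F\|_{L_q}.
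\end{equation}

Let $B'$ be any ball, let $\Lambda\ge2$, and let $A_0$ be the mean of $A$ over
$\Lambda B'$. Then $\mu(A_0)\ge\kappa/2$. By Mikhlin's theorem and the
John--Nirenberg inequality, the equation
$L_{A_0}w=\nabla_m^*\bigl((F+(A_0-A)f)1_{\Lambda B'}\bigr)$ has a solution with
\[
[\nabla_mw]_{4/3,\Lambda B'}\le
C\bigl(\delta_0[f]_{3/2,\Lambda B'}+[F]_{3/2,\Lambda B'}\bigr).
\]
The function $f-\nabla_mw$ is annihilated by $L_{A_0}$ in $\Lambda B'$. So its
mean oscillation on $B'$ is at most $C/\Lambda$ times that on $\Lambda B'$. The
sharp function $f^\#$ is finite almost everywhere, and a large fixed $\Lambda$
gives
\[
f^\#\le C(\delta_0M_{3/2}f+M_{3/2}F).
\]
For decreasing rearrangements one has
$f^*(t)\le C\int_t^\infty(f^\#)^*(\tau)\,d\tau/\tau$ and
$(M_1g)^*(t)\le Ct^{-1}\int_0^tg^*$; see {\bf\cite[\S5.7, \S3.3]{BS}}. Hence
\[
f^*\le C\delta_0\mathcal Hf^*+C\mathcal HF^*,\qquad
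\mathcal Hg(t):=\int_t^\infty\Bigl(\frac1\tau\int_0^\tau g^{3/2}\Bigr)^{2/3}
\frac{d\tau}\tau .
\]
The operator $\mathcal H$ is monotone and sublinear. By Hardy's inequalities its
norm on $L_q(\RR_+)$, $q\ge2$, is at most $Cq$. Iterate the inequality. The
remainder $(C\delta_0\mathcal H)^Nf^*$ tends to zero in $L_2$, and the resulting
series converges in $L_q$ because $\delta_0\le c/p^*$. This proves
(\ref{whole}).

The case $q=2$ gives (\ref{infsup}) with $K=C$. Indeed, a test function on
$\RR^n$ may be cut off outside $B$ after a polynomial is subtracted. So
(\ref{C}) holds.

For (\ref{Lp}), let $B$ have radius $1$, and subtract a polynomial so that
$\|u\|_{W^m_2(B)}\le C\|\nabla_mu\|_{L_2(B)}$. Suppose that $u\in W^m_q(B')$ for
a concentric ball $B'$, and let $q\le q_1\le p^*$ with
$1/q-1/q_1\le1/(2n)$. For $\chi\in C_0^\infty(B')$, formula (\ref{cut}) and
Sobolev's inequality give
\[
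|\LL(\chi u,v)|\le C'\bigl(\|F\|_{L_{p^*}(B)}+\|u\|_{W^m_q(B')}\bigr)
\|\nabla_mv\|_{L_{q_1'}(B')},
\]
again after a polynomial is subtracted from $v$. Thus
$\LL(\chi u)=\nabla_m^*F_1$ in $\RR^n$ with $F_1\in L_{q_1}(B')$, and
(\ref{whole}) bounds $\chi u$ in $W^m_{q_1}$. Finitely many such steps lead from
$2$ to $p^*$.
\end{proof}

\subsection{Comparison with a half-space}

In the rest of this section $1/q:=1/2+1/(4n)$ and $\sigma:=1/(20\sqrt n)$. Given
$X\in\partial\Omega$ and $r\le R_0$, we normalize by a similarity so that $X=0$,
$r=1$ and $e(X,r)=e_n$. Put $A_0:=A_{X,r}$ and
$\Sigma:=\{Y\in B_{1/2}:|Y_n|<2\delta\}$.

\begin{lemma}\label{comp}
Let $u$ solve $\LL u=\nabla_m^*F$ in $B_1$. There is $v\in W^m_2(B_\sigma)$
which vanishes outside $B^+_\sigma$, solves $L_{A_0}v=0$ in $B^+_\sigma$, and
satisfies
\[
\|u-v\|_{L_1(B_\sigma)}\le
C\bigl(\|F\|_{L_q(B_1)}+\delta\|\nabla_mu\|_{L_q(B_{1/2})}+E\bigr),
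\]
where $E:=\min\bigl\{\delta^{1/(4n)}\|\nabla_mu\|_{L_q(\Sigma)},\
\delta^{1/2}\|\nabla_mu\|_{L_2(\Sigma)}\bigr\}$.
\end{lemma}

\begin{proof}
Let $H:=\{Y_n>\delta\}$. The cube
$Q:=(-2\sigma,2\sigma)^{n-1}\times(\delta,\delta+4\sigma)$ lies in
$\Omega\cap B_{1/2}$. Put $\tilde u:=\chi(Y_n/\delta)u$, where $\chi$ is smooth,
$\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Since $u=0$ for
$Y_n<-\delta$, Poincar\'e's inequality on vertical segments gives
$\|\nabla_m(u-\tilde u)\|_{L_t(Q)}\le C\|\nabla_mu\|_{L_t(\Sigma)}$ for $t=q,2$.
In $Q$ we have
\[
L_{A_0}\tilde u=\nabla_m^*F_1,\qquad
F_1:=F+(A_0-A)\nabla_mu+A_0\nabla_m(\tilde u-u).
\]
By (\ref{S2}) there is $w\in V(H)$ with $L_{A_0}w=\nabla_m^*(F_11_Q)$.

We estimate $w$ by duality. Let $\|g\|_{L_2(Q)}=1$, and let $z\in V(H)$ solve
$L_{A_0}^*z=g1_Q$. By (\ref{reg}), $\|\nabla_mz\|_{W^1_2(Q)}\le C$. The Sobolev
and trace inequalities give
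\[
\|\nabla_mz\|_{L_{2n/(n-1)}(Q)}\le C,\qquad
\|\nabla_mz\|_{L_2(Q\cap\Sigma)}\le C\delta^{1/2}.
\]
Moreover $|\Sigma|\le C\delta$, and $\|A-A_0\|_{L_{4n}(Q)}\le C\delta$ by the
John--Nirenberg inequality. Now
$\int_Q\langle w,g\rangle=\int_Q\langle F_1,\nabla_mz\rangle$. So H\"older's
inequality bounds $\|w\|_{L_2(Q)}$ by the right-hand side in the lemma.

Take $v(Y):=(\tilde u-w)(Y+\delta e_n)$. The translation and the cut-off each
change $u$ by at most $C\delta\|\nabla_mu\|_{L_q(B_{1/2})}$ in
$L_1(B_\sigma)$.
\end{proof}

\subsection{The estimate in the energy space}

For $X\in\partial\Omega$ write $N(X,r):=r^{-m-n}\|u\|_{L_1(B(X,r))}$.

\begin{proposition}\label{energy}
For all $u\in V(\Omega)$,
\begin{equation}\label{apr}
\|\nabla_mu\|_{L_2}\le C\|\LL u\|_{-m}+CR_0^{-m-n/2}\|u\|_{L_1}.
\end{equation}
The operator $\LL$ is Fredholm on $V(\Omega)$. There is $R_1>0$ such that
{\rm(\ref{C})} holds with $C_K=C$ in every ball of radius at most $R_1$.
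\end{proposition}

\begin{proof}
Write $\LL u=\nabla_m^*F$ with $\|F\|_{L_2}=\|\LL u\|_{-m}$, and let
$f:=\nabla_mu$. Let $\theta\le\sigma/2$ be a constant to be chosen, and assume
that $\delta^{1/(4n)}\le\theta^{m+n}$. Lemma~\ref{comp}, (\ref{taylor}) and
Poincar\'e's inequality give, for $r\le R_0$,
\[
N(X,\theta r)\le C[f]_{q,B(X,r)}+C_\theta[F]_{q,B(X,r)},
\]
where $C$ does not depend on $\theta$.

Let $\Omega':=\{Y\in\Omega:\rho(Y)<\theta R_0/20\}$. For $Y\in\Omega'$ put
$t:=\rho(Y)/\theta$ and $B_Y:=B(Y,\rho(Y)/(4\sqrt n))$. We use (\ref{C}) in the
interior ball $B_Y$, and then the last inequality with $r=2t$ at a nearest
boundary point. This gives
\begin{equation}\label{pt}
[f]_{2,\frac12B_Y}\le C[f]_{q,B(Y,3t)}+C[F]_{2,B_Y}+C_\theta M_qF(Y).
\end{equation}
Let $W_Y:=\{Z\in\Omega\cap B(Y,3t):\rho(Z)>t\}$. By flatness $|W_Y|\ge ct^n$.
For $Z\in W_Y$ we have $\rho(Z)\le4t$ and $[f]_{q,B(Y,3t)}\le M_qf(Z)$.

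Now fix $Z$. The points $Y$ with $Z\in W_Y$ lie in $B(Z,3\rho(Z))$ and satisfy
$\rho(Y)<\theta\rho(Z)$. By flatness they form a set of measure at most
$C(\theta+\delta)\rho(Z)^n$. Fubini's theorem and the maximal theorem yield
\[
\int_{\Omega'}[f]^2_{q,B(Y,3t)}\,dY\le
\int_{\Omega'}\meanint_{W_Y}(M_qf)^2\,dZ\,dY\le C\theta\|f\|^2_{L_2}.
\]
Square (\ref{pt}) and integrate over $\Omega'$. The left-hand side controls the
integral of $|f|^2$ over $\{\rho<\theta R_0/40\}$. On the rest of $\Omega$ use
(\ref{C}) in interior balls of radius $c\,\theta R_0$ with bounded overlap.
Altogether,
\[
\|f\|^2_{L_2}\le C\theta\|f\|^2_{L_2}
+C_\theta\bigl(\|F\|^2_{L_2}+R_0^{-2m-n}\|u\|^2_{L_1}\bigr).
\]
Choosing $C\theta\le1/2$ gives (\ref{apr}).

The same estimate holds for $\LL^*$, and $V(\Omega)$ embeds compactly in $L_1$.
So $\LL$ is Fredholm. If $u$ is supported in a small enough ball, Poincar\'e's
inequality absorbs the last term of (\ref{apr}), and Lemma~\ref{cacc} applies.
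\end{proof}

\subsection{Decay at the boundary}

\begin{proposition}\label{decay}
There is $C_0=C_0(n,m,l,\kappa)$ such that, with $\eta:=C_0\delta$, every
null-solution in $B(X,R)$, where $X\in\partial\Omega$ and $R\le R_1$, satisfies
\begin{equation}\label{D}
\|\nabla_mu\|_{L_2(B(X,r))}\le C(r/R)^{n/2-\eta}\|\nabla_mu\|_{L_2(B(X,R))},
\qquad0<r\le R .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step I: Iteration.} Let $\delta\le\varepsilon\le1$. Suppose that, for all
null-solutions in boundary balls of radius at most $R_1$, the function $v$ of
Lemma~\ref{comp} satisfies
\begin{equation}\label{one}
\|u-v\|_{L_1(B_\sigma)}\le C\varepsilon\|u\|_{L_1(B_1)} .
\end{equation}
We claim that then
\begin{equation}\label{grow}
N(X,r)\le C(R/r)^{C\varepsilon}N(X,R).
\end{equation}
Let $r_k:=\theta^kR$, with a new constant $\theta\le\sigma/2$, and let
$P_k(Y):=((Y-X)\cdot e(X,r_k))_+^m$. By (\ref{slab}), consecutive directions
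$e(X,r_k)$ differ by at most $C\delta/\theta$. Starting from $\mathbf c_0=0$, we
define vectors $\mathbf c_k$ inductively and put
\[
x_k:=r_k^{-m-n}\|u-\mathbf c_kP_k\|_{L_1(B(X,r_k))},\qquad N_k:=N(X,r_k).
\]
Take $v$ at the scale $r_k$, and apply (\ref{taylor}) to $v-\mathbf c_kP_k$. Call
the resulting vector $\mathbf c_{k+1}-\mathbf c_k$. With $C_1$ independent of
$\theta$,
\begin{align*}
|\mathbf c_{k+1}-\mathbf c_k|&\le C_1x_k+C\varepsilon N_k,\\
x_{k+1}&\le C_1\theta x_k+C_\theta\bigl(\varepsilon N_k
+\delta|\mathbf c_{k+1}|\bigr).
\end{align*}
Fix $\theta$ with $C_1\theta\le1/2$. The numbers
$y_k:=|\mathbf c_k|+2C_1x_k$ satisfy $N_k\le Cy_k$, and therefore
$y_{k+1}\le(1+C\varepsilon)y_k$. Since $y_0=2C_1N_0$, this proves (\ref{grow}).

{\it Step II: The linear loss.} By Lemma~\ref{comp} and (\ref{C}), the bound
(\ref{one}) holds with $\varepsilon=\sqrt\delta$. Hence so does (\ref{grow}).
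We use this to estimate the energy in $\Sigma$.

In the normalization of \S3.3, let $\|u\|_{L_1(B_1)}=1$. For
$Z\in\partial\Omega\cap B_{3/4}$,
\[
N(Z,10\delta)\le C\delta^{-C\sqrt\delta}N(Z,1/4)\le C .
\]
By (\ref{C}), $\int_{B(Z,5\delta)}|\nabla_mu|^2\le C\delta^n$. Each point of
$\Sigma$ is within $3\delta$ of such a point $Z$, so $C\delta^{1-n}$ of these
balls cover $\Sigma$. Thus $\|\nabla_mu\|_{L_2(\Sigma)}\le C\delta^{1/2}$, and
$E\le C\delta$ in Lemma~\ref{comp}.

So (\ref{one}) and (\ref{grow}) hold with $\varepsilon=\delta$. To get
(\ref{D}), apply (\ref{C}) at the scale $r$ and Poincar\'e's inequality at the
scale $R$.
\end{proof}

\section{The Dirichlet problem in a bounded Lipschitz domain}

\subsection{The Fredholm property in weighted spaces}

We keep the assumptions of Section~3. Let $\mathcal N$ and $\mathcal N^*$ be the
kernels of $\LL$ and $\LL^*$ in $V(\Omega)$, with bases $(\phi_i)$ and
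$(\psi_j)$. Write $(\cdot,\cdot)$ for the inner product of $L_2$. Choose tensor
fields $\Phi_i,\Psi_j\in C_0^\infty(\Omega)$ with
$(\nabla_m\phi_i,\Phi_k)=\delta_{ik}$ and $(\Psi_j,\nabla_m\psi_k)=\delta_{jk}$.
For $F\in L_2(\Omega)$ there is a unique $u\in V(\Omega)$ such that
\begin{equation}\label{Tdef}
\LL u=\nabla_m^*(F-PF),\qquad(\nabla_mu,\Phi_i)=0\ \text{ for all }i,
\end{equation}
where $PF:=\sum_j(F,\nabla_m\psi_j)\Psi_j$. Set $TF:=\nabla_mu$. Then $T$ is
bounded on $L_2$, and $T^*$ is the analogous operator for $\LL^*$, with the two
families interchanged.

\begin{proposition}\label{fred}
Let $\eta<\min(s,1-s)$. Then $\mathcal N\subset V^{m,a}_p(\Omega)$ and
$\mathcal N^*\subset V^{m,-a}_{p'}(\Omega)$. The kernel of {\rm(\ref{map})} is
$\mathcal N$, and its range is the annihilator of $\mathcal N^*$.
\end{proposition}

\begin{proof}
Cover $\Omega$, with bounded overlap, by balls $B^j:=B(Y_j,\tau\rho_j)$, where
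$\rho_j:=\rho(Y_j)$ and $\tau$ is so small that each $2B^j$ is interior. By
(\ref{D}) and (\ref{Lp}),
\begin{equation}\label{ker}
[\nabla_m\phi_i]_{p^*,B^j}+[\nabla_m\psi_k]_{p^*,B^j}\le C'\rho_j^{-\eta}.
\end{equation}
Since $(a-\eta)p>-1$ and $(-a-\eta)p'>-1$, the two inclusions follow from (b).

{\it Step I: Off-diagonal bounds.} Let $D:=\rho_j+\rho_k+|Y_j-Y_k|$. We claim
that, in the operator norm of $L_2$,
\begin{equation}\label{off}
\|1_{2B^j}T1_{2B^k}\|\le C'(\rho_j\rho_k/D^2)^{n/2-\eta}.
\end{equation}
Fix $\varepsilon<1/5$ so small that $\varepsilon D$ is always less than $R_1$,
and less than the distance from $\partial\Omega$ to the supports of the fields
$\Phi$ and $\Psi$. If $2\rho_j<\varepsilon D$, let $U_j$ be the ball of radius
$\varepsilon D$ about a boundary point nearest to $Y_j$. Otherwise let
$U_j:=2B^j$. Define $U_k$ in the same way.

If at least one of these balls is of the first kind, they are disjoint, because
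a common point would give $D\le5\varepsilon D$. Hence
\begin{align*}
\|1_{2B^j}T1_{U_k}\|&\le C'(\rho_j/D)^{n/2-\eta}\|T\|,\\
\|1_{2B^k}T^*1_{2B^j}\|&\le C'(\rho_k/D)^{n/2-\eta}\|1_{U_k}T^*1_{2B^j}\|.
\end{align*}
Each line follows from (\ref{D}) for a ball of the first kind, and is trivial
for one of the second kind. Together they give (\ref{off}).

{\it Step II: $T$ is bounded on $\XX$.} By duality we may assume $p\ge2$. Put
\[
\mathcal K(X,Y):=\bigl(\rho(X)+\rho(Y)+|X-Y|\bigr)^{2\eta-n}
\rho(X)^{-\eta}\rho(Y)^{-\eta}.
\]
If $F$ is supported in $B^k$, then $|PF|\le C'\rho_k^{n-\eta}[F]_{p,B^k}$ by
(\ref{ker}). So (\ref{Lp}) and (\ref{off}) give
\[
[TF]_{p,B^j}\le C'\mathcal K(Y_j,Y_k)\,|B^k|\,[F]_{p,B^k}.
\]
It therefore suffices to show that the integral operator with kernel
$\mathcal K$ is bounded on $\XX$.

In a Lipschitz domain, $\int_{\Omega\cap B(X,r)}\rho^{-t}\le C'r^{n-t}$ for
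$0\le t<1$. Summing over dyadic annuli, we find
\[
\int_\Omega\mathcal K(X,Y)\rho(Y)^{-t}\,dY\le C'\rho(X)^{-t},
\qquad\eta<t<1-\eta .
\]
Note that $(1-s)(p-1)=ap+s$. The case $t=1-s$ and H\"older's inequality give
\[
\rho(X)^{ap}|\mathcal Kf(X)|^p\le
C'\rho(X)^{-s}\int_\Omega\mathcal K(X,Y)|f(Y)|^p\rho(Y)^{ap+s}\,dY .
\]
Integration in $X$, with the case $t=s$, completes the step.

{\it Step III: End of proof.} If $F$ is bounded with compact support, the
solution of (\ref{Tdef}) lies in $W^{m,a}_p(\Omega)$ and has zero traces. So it
lies in $V^{m,a}_p(\Omega)$. By density, the equation
$\LL u=\nabla_m^*(F-PF)$ is solvable in this space for every $F\in\XX$. The range
of (\ref{map}) thus contains the annihilator of $\mathcal N^*$. The opposite
inclusion follows from the density of $C_0^\infty(\Omega)$. In the same way, the
range of the adjoint is the annihilator of $\mathcal N$. Hence the kernel of
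(\ref{map}) is $\mathcal N$.
\end{proof}

\subsection{The index}

Let $\zeta_t\ge0$ be a smooth radial mollifier supported in $B_t$, and set
\[
\Omega_t:=\{(\rho1_\Omega)*\zeta_t>3t\},\qquad A_t:=A*\zeta_t,\qquad
\LL_t:=\nabla_m^*A_t\nabla_m .
\]

\begin{proposition}\label{index}
If $\delta\le c$ and $t$ is small, the Dirichlet problem for $\LL_t$ in
$\Omega_t$ is a smooth elliptic problem, and its index is
$\dim\mathcal N-\dim\mathcal N^*$.
\end{proposition}

\begin{proof}
We have $\rho\ge2t$ on $\overline\Omega_t$ and $\rho\le4t$ on
$\partial\Omega_t$. Let $Y\in\partial\Omega_t$ and $r\le R_0/40$. Let
$X\in\partial\Omega$ be nearest to $Y$, and put $R:=20\max(2r,t)$ and
$e:=e(X,R)$.

If $r\le t/2$, then (\ref{grad}) shows that the gradient of the mollified
distance is within $C\sqrt\delta$ of $e$ on $B(Y,r)$. In particular
$\partial\Omega_t$ is smooth. If $r\ge t/2$, then $\rho1_\Omega$ is within
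$C\delta r$ of $((\,\cdot-X)\cdot e)_+$ on $B(Y,r+t)$. So
$\partial\Omega_t\cap B(Y,r)$ lies within $C\delta r$ of the plane
$\{(Z-X)\cdot e=3t\}$. In both cases $\Omega_t$ satisfies (\ref{slab}) in
$B(Y,r)$, with this $e$ and $b=C\sqrt\delta$.

By (\ref{S1}), the mean oscillations of $A_t$ on balls of radius at most
$R_0/40$ are at most $C\delta$. Also, the mean of $A_t$ over
$B(Y,r)\cap\Omega_t$ is within $C\delta$ of $A_{X,R}$. So (\ref{E}), (\ref{S1})
and (\ref{S2}) hold for $(\Omega_t,A_t)$ with the parameters $\kappa/2$,
$C\sqrt\delta$ and $R_0/40$. Therefore (\ref{apr}) holds for $\LL_t$ and
$\LL_t^*$, uniformly in $t$.

Consider the bordered operator
\[
(u,(c_j))\longmapsto\Bigl(\LL_tu+\sum_jc_j\nabla_m^*\Psi_j,\
\bigl((\nabla_mu,\Phi_i)\bigr)_i\Bigr),\qquad u\in V(\Omega_t).
\]
Its analogue for $\LL$ in $\Omega$ is bijective. Suppose that it has null vectors
along a sequence $t\to0$, normalized by $\|u\|_{L_1}+\sum|c_j|=1$. By
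(\ref{apr}) they are bounded in $V(\Omega)$. Since $A_t\to A$ almost everywhere,
a weak limit is a nonzero null vector in $\Omega$, which is impossible. The same
argument applies to the adjoint. So the bordered operator has index zero for
small $t$, which is the assertion.
\end{proof}

The index can thus be computed from the Atiyah--Bott formula {\bf\cite{AB}}.

\section{Limit problems in special Lipschitz domains}

No smallness is assumed from here on.

\subsection{Passage to a blow-up}

Let $X_j\in\partial\Omega$ and $r_j\to0$. Along a subsequence, the points $X_j$
lie in one coordinate chart, and the functions whose graphs bound
$\Omega_j:=r_j^{-1}(\Omega-X_j)$ converge locally uniformly. The limit defines a
special Lipschitz domain $G$, which we call a {\it blow-up} of $\Omega$.

If (\ref{map}) is Fredholm, there is $\gamma>0$ such that
\begin{equation}\label{weak}
\liminf_{j\to\infty}\|\LL u_j\|_{V^{-m,a}_p}\big/\|u_j\|_{V^{m,a}_p}\ge\gamma
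\qquad\text{when }|{\rm supp}\,u_j|\to0 .
\end{equation}
Indeed, the normalized functions tend weakly to zero.

\begin{lemma}\label{blow}
Suppose that {\rm(\ref{map})} is Fredholm, and that $A(X_j+r_j\,\cdot)$ tends to
a constant $A_0$ in measure on compact subsets of $G$. Then
$L_{A_0}:V^{m,a}_p(G)\to V^{-m,a}_p(G)$ is an isomorphism.
\end{lemma}

\begin{proof}
The quotient in (\ref{weak}) is invariant under dilations. Let
$u\in C_0^\infty(G)$, and let $\LL_j$ be the rescaled operator in $\Omega_j$.
There are $v_j$ of norm $1$ in $V^{m,-a}_{p'}(\Omega_j)$ with
\[
\liminf|\LL_j(u,v_j)|\ge\gamma\|u\|_{V^{m,a}_p(G)}.
\]
A subsequence converges to some $v$, weakly in $W^m_{p'}$ on compact subsets of
$G$. By lower semicontinuity $\|v\|_{V^{m,-a}_{p'}(G)}\le1$, and
$\LL_j(u,v_j)\to L_{A_0}(u,v)$. So $L_{A_0}$ is bounded below. The same holds for
its adjoint.
\end{proof}

The aim of this section is the following rigidity statement.

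\begin{proposition}\label{rigid}
Let $G=\{y>\varphi(x)\}$ be special, with $\varphi(0)=0$. Suppose that
$L_A:V^{m,a}_p(G)\to V^{-m,a}_p(G)$ is an isomorphism for every $l$ and every
constant $A$ such that $\mu(A,e)>0$ for all $e$. Then $\varphi$ is linear.
\end{proposition}

Invertible linear maps permute the half-spaces, so they preserve this class of
operators. The hypothesis therefore also holds for
$G_\varepsilon:=\{y>\varepsilon\varphi(x)\}$, $\varepsilon>0$. We take
$\varepsilon$ so small that $\varepsilon|\nabla\varphi|\le1$ and (c) applies.

\subsection{Polynomials in the projection onto gradients}

For a domain $U$, let $\Pi=\Pi_U$ be the orthogonal projection of $L_2(U)$ onto
$\nabla_mV(U)$, for any number $l$ of components. Thus
$\Pi=\nabla_m(-\Delta)^{-m}\nabla_m^*$. By (c), $\Pi$ is also bounded on
$\XX(G_\varepsilon)$. In either space, $L_A$ is an isomorphism exactly when
$\Pi A\Pi$ is invertible on the range of $\Pi$.

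If an operator $k$ is self-adjoint on $L_2$ and bounded on $\XX$, it has the same
norm on the dual of $\XX$. The Stein--Weiss interpolation theorem then gives
\begin{equation}\label{SW}
\|k\|_{L_2\to L_2}\le\|k\|_{\XX\to\XX}.
\end{equation}

By a {\it polynomial} we mean a finite sum $k$ of products
$N_0\Pi N_1\Pi\cdots\Pi N_r$, where $r\ge1$ and the $N_j$ are constant matrices of
matching sizes. Its value for the domain $U$ is denoted by $k_U$.

\begin{lemma}\label{poly}
Under the hypothesis of Proposition~{\rm\ref{rigid}}, every polynomial satisfies
$\|k_{G_\varepsilon}\|\le\sup_e\|k_{H_e}\|$ in the operator norms of $L_2$.
\end{lemma}

\begin{proof}
Replacing $k$ by $k^*k$, we may assume that it is self-adjoint. We can write
\[
k=M_1\Pi(I-M_0\Pi)^{-1}M_2
\]
with constant matrices, $M_0$ being strictly block triangular. For a single
product, put $N_1,\dots,N_{r-1}$ on the superdiagonal of $M_0$, and take
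$M_1=(N_0,0,\dots,0)$ and the block column $M_2=(0,\dots,0,N_r)$. For a sum, take
the direct sum of the matrices $M_0$ and concatenate the others.

For $\lambda\ne0$ let $A_\lambda:=I-M_0-\lambda^{-1}M_2M_1$. Recall that $I-ST$
is invertible if and only if $I-TS$ is. Hence the following operators are
invertible simultaneously:
\[
\lambda-k,\qquad I-\lambda^{-1}M_2M_1\Pi(I-M_0\Pi)^{-1},\qquad
I-(I-A_\lambda)\Pi,\qquad I-\Pi+\Pi A_\lambda\Pi .
\]
In other words, $\lambda-k$ is invertible exactly when $L_{A_\lambda}$ is an
isomorphism.

Let $|\lambda|>\sup_e\|k_{H_e}\|$. The equivalence in $L_2(H_e)$ shows that
$\mu(A_\lambda,e)>0$ for all $e$. The hypothesis and the equivalence in
$\XX(G_\varepsilon)$ then show that $\lambda-k$ is invertible there. So the
spectral radius of $k$ on $\XX(G_\varepsilon)$ is at most $\sup_e\|k_{H_e}\|$.
It remains to apply (\ref{SW}) to $k^N$ and let $N\to\infty$.
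\end{proof}

\subsection{The Cosserat operator}

Let $U$ be $G_\varepsilon$ or a half-space. For $h\in L_2(U)$, let
$v\in V^{1,0}_2(U)^n$ solve $\Delta v=\nabla h$, and put $\mathcal Ch:=\dv v$.
The operator $\mathcal C$ is self-adjoint, and
$(\mathcal Ch,h)=\|\nabla v\|^2_{L_2}$.

\begin{lemma}\label{coss}
Under the hypothesis of Proposition~{\rm\ref{rigid}}, $\mathcal Ch=h/2$ for every
harmonic $h\in L_2(G_\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\Pi^1$ be the orthogonal projection onto $\nabla V^{1,0}_2(U)$. Then
$\mathcal C$ is the sum of the diagonal entries of $\Pi^1$. We first show that
$\Pi^1$ is a norm limit of polynomials, uniformly for all the domains $U$ in
question. For $m=1$ there is nothing to prove.

For $m\ge2$, let $\dv_{m-1}$ be the iterated divergence of tensor fields of rank
$m-1$. Let $N$ be a constant matrix with $N\nabla_mw=\nabla\dv_{m-1}w$. Take a
smooth function $\omega$ on the unit sphere, with integral $1$, supported near
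the upward direction of $U$. Sobolev's kernel
\[
K(X):=\frac{\omega(X/|X|)}{(m-2)!}\,\frac{X^{\otimes(m-1)}}{|X|^n}
\]
satisfies $\dv_{m-1}(K*u)=u$. It is smooth off the origin and homogeneous of
degree $m-1-n$, so $\nabla_{m-1}K$ has a bounded Fourier transform.

For $u\in C_0^\infty(U)$, the field $w:=K*u$ is supported in $U$, and
$\|\nabla_mw\|_{L_2}\le C\|\nabla u\|_{L_2}$ with $C=C(n,m)$. By Hardy's
inequality $w\in V(U)$. So $N\Pi$ maps onto the range of $\Pi^1$, with uniformly
bounded right inverses. Therefore $N\Pi N^*$ has its spectrum in a fixed set
$\{0\}\cup[c,C]$, and $\Pi^1$ is its spectral projection for $[c,C]$. The
Weierstrass theorem gives the desired approximation.

Next let $U=\{y>0\}$. The space $L_2(U)$ is the orthogonal sum of
$\Delta V^{2,0}_2(U)$ and the harmonic functions. On the first summand
$\mathcal C=I$, because $v=\nabla w$ when $h=\Delta w$. In the second, consider
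$h=\partial_y\phi$, where $\phi$ is the Poisson extension of a function with
Fourier transform in $C_0^\infty(\RR^{n-1}\setminus\{0\})$. These $h$ are dense,
and for them $v=\frac12y\nabla\phi$ and $\mathcal Ch=h/2$. Thus
\begin{equation}\label{id}
\mathcal C(\mathcal C-I)(2\mathcal C-I)=0
\end{equation}
in every half-space. By Lemma~\ref{poly} and the approximation, (\ref{id}) holds
in $G_\varepsilon$.

In $G_\varepsilon$, if $\mathcal Cf=0$, then $\nabla f=0$ and so $f=0$. If
$\mathcal Cf=f$, the associated field has $\|\nabla v\|_{L_2}=\|\dv v\|_{L_2}$.
Its extension by zero is then curl-free, so $v=\nabla w$ with $w=0$ outside
$G_\varepsilon$. Hence $w\in V^{2,0}_2(G_\varepsilon)$, and $f=\Delta w$ is
orthogonal to the harmonic functions in $L_2$. By (\ref{id}), these all lie in
the eigenspace of $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $\Gamma$ be the radial fundamental solution of $\Delta$. For
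$x_0\in\RR^{n-1}$ and $r>0$ put
\[
\phi(x,y):=(\partial_y^2\Gamma)(x-x_0,y+r),\qquad h:=\partial_y\phi,\qquad
v_0:=\tfrac12y\nabla\phi .
\]
For small $\varepsilon$ the pole stays away from $\overline G_\varepsilon$, and
$\Delta v_0=\nabla h$ in $G_\varepsilon$. Let $v$ be the field associated with
$h$ in $G_\varepsilon$. Then $\nabla v=\Pi^1\nabla v_0$, componentwise. The field
$v_0-\frac12\varepsilon\varphi\nabla\phi$ belongs to $V^{1,0}_2(G_\varepsilon)$,
so $\|\nabla v_0-\nabla v\|_{L_2}=O(\varepsilon)$. Lemma~\ref{coss} gives
$\|\nabla v\|^2_{L_2}=\frac12\|h\|^2_{L_2}$. By Pythagoras' theorem,
\[
\int_{G_\varepsilon}\Bigl(|\nabla v_0|^2-\tfrac12h^2\Bigr)\,dx\,dy
=O(\varepsilon^2).
\]
The integrand does not depend on $\varepsilon$ and is $O(|X|^{-2n-2})$ at
infinity. On $y=0$ it equals $\frac14(|\nabla_x\phi|^2-|\partial_y\phi|^2)$.
Differentiation at $\varepsilon=0$ yields
\[
\int_{\RR^{n-1}}\varphi(x)\,\psi\Bigl(\frac{x-x_0}r\Bigr)\,dx=0,\qquad
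\psi(x):=\bigl(|\nabla_x\partial_y^2\Gamma|^2-|\partial_y^3\Gamma|^2\bigr)(x,1).
\]
So the bounded function $\nabla\varphi$ is annihilated by convolution with every
dilate of $\psi$.

The function $\psi$ is radial and integrable, and $\psi(0)<0$. Its Fourier
transform is therefore nonzero on some sphere. Thus the transforms of the dilates
have no common zero other than the origin. The Fourier transform of a bounded
function is supported in the zero set of the transform of any $L_1$ function
which annihilates it {\bf\cite[Theorem 9.3]{Ru}}. Hence $\nabla\varphi$ is a
bounded polynomial, that is, a constant.
\end{proof}

\section{Proofs of the theorems and concluding comments}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $p^*\le pp'$ and $s(1-s)<\min(s,1-s)$. If $c$ in (\ref{small}) is small,
we can therefore choose $\delta$ and $\delta_0$ as in \S3.1, with
$C_0\delta<\min(s,1-s)$. The theorem follows from Propositions~\ref{fred} and
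\ref{index}.
\end{proof}

Let us deduce the theorem of {\bf\cite{MMS}}. Coercivity implies that
$\Re\langle L_{A(X)}(\xi)\eta,\eta\rangle\ge\kappa|\xi|^{2m}|\eta|^2$ at every
Lebesgue point $X$. This inequality passes to averages of $A$. It gives
(\ref{E}) and, by Plancherel's theorem and the Lax--Milgram lemma, (\ref{L}).
Coercivity also gives $\mathcal N=\mathcal N^*=\{0\}$.

In a chart with Lipschitz constant $M$, the gradient $\nabla\varphi=-\nu'/\nu_n$
is a Lipschitz function of $\nu$. If $\omega>\{\nu\}_{\Osc}$, its mean
oscillations on small balls are therefore at most $C_M\omega$. By the
John--Nirenberg and Morrey inequalities, on a small ball of radius $r$ the
function $\varphi$ is within $C_M\omega r$ of an affine function. Hence
$\bb(\Omega)\le C_M\{\nu\}_{\Osc}$. So (\ref{old}), with or without the factor
$s(1-s)$, implies (\ref{small}) once its constant is small enough.

\subsection{Necessity of the algebraic conditions}

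\begin{proof}[Proof of Theorem~\ref{T2}]
Sufficiency, for all $(p,s)$, follows from Theorem~\ref{T1}. Suppose that
(\ref{map}) is Fredholm for one pair.

If (\ref{E}) fails for every $\kappa$, there are Lebesgue points $Y_j$ with
$A(Y_j)\to A_0$, where $L_{A_0}(\xi)\eta=0$ for some unit vectors $\xi,\eta$.
Choose $r_j<\rho(Y_j)/j$ so that $A(Y_j+r_j\,\cdot)\to A_0$ in measure on $B_1$.
Let $u:=\chi(X)e^{iN\xi\cdot X}\eta$ with $0\ne\chi\in C_0^\infty(B_1)$. Then
$\|\nabla_mu\|_{L_p}$ is of order $N^m$. Subtracting a polynomial from $v$ and
integrating by parts, we get
$|L_{A_0}(u,v)|\le C'N^{m-1}\|\nabla_mv\|_{L_{p'}(B_1)}$. The weight is
comparable to a constant on $B(Y_j,r_j)$. So (\ref{weak}), applied to
$u((\,\cdot-Y_j)/r_j)$, gives $\gamma\le C'/N$. This is false for large $N$.

If (\ref{L}) fails for every $\kappa$, there are points $Y_j$ with
\[
r_j:=\rho(Y_j)\to0,\qquad\bar A(Y_j)\to A_0,\qquad\nabla\rho(Y_j)\to e,\qquad
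\mu(A_0,e)=0 .
\]
Blow up at the nearest boundary points, with the scales $r_j$. Since
$\bb(\Omega)=0$, the limit is a half-space. It contains $B(e,1)$ and has the
origin on its boundary, so it is $H_e$. Since $A\in{\rm VMO}(\Omega)$, the
rescaled coefficients tend to $A_0$ locally in measure. Lemmas~\ref{blow} and
\ref{lop} give $\mu(A_0,e)>0$, a contradiction.
\end{proof}

\subsection{Necessity of the smoothness conditions}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume (ii), and let the system be pointwise regular. As $\rho(Y)\to0$, the mean
of $|A-\bar A(Y)|$ over $B(Y,\rho(Y)/2)$ tends to zero. By (\ref{grad}), which
uses only flatness, so does the oscillation of $\nabla\rho$ on this ball. Thus
(\ref{L}) holds with $\kappa/2$, and Theorem~\ref{T1} gives (i).

Now assume (i).

{\it Step I: The boundary.} A constant system with $\mu(A,e)>0$ for all $e$ is
pointwise regular, by (\ref{lip}) and Lemma~\ref{lop}. By Lemma~\ref{blow} and
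Proposition~\ref{rigid}, every blow-up of $\Omega$ is a half-space. A sequence
with $r_j\to0$ and $\inf_jb(X_j,r_j)>0$ would produce a blow-up which is not.
Hence $\bb(\Omega)=0$.

{\it Step II: A compact operator.} Theorem~\ref{T1} now applies to
$(-\Delta)^m$. By \S4.1, $\Pi=\Pi_\Omega$ is bounded on $\XX=\XX(\Omega)$. Let
$f\in\mathfrak A$ and $\lambda\in\CC\setminus\{0\}$. Consider the system with
$l=2$ whose coefficient acts on the two components by the matrix
\[
\begin{pmatrix}\lambda-|f|^2&-\bar f\\ f&1\end{pmatrix}.
\]
This matrix is bounded and has determinant $\lambda$. The frozen operators are
its products with $(-\Delta)^m$, so the system is pointwise regular. By (i) it is
Fredholm. The lower right entry of $\Pi A\Pi$ is the identity on the range of
$\Pi$, and the Schur complement of this entry is $\lambda-k$, where
\[
k:=\Pi\bar f(I-\Pi)f\Pi .
\]
Hence $\lambda-k$ is Fredholm on $\XX$ for every $\lambda\ne0$. If $d_N$ is the
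distance from $k^N$ to the compact operators on $\XX$, it follows that
$d_N^{1/N}\to0$.

Let $P_j$ replace a function by its mean on each dyadic cube of side $2^{-j}$
whose double lies in $\Omega$, and by zero elsewhere. These projections are
self-adjoint and of finite rank, and they converge strongly to $I$ on $\XX$.
Therefore
\[
\limsup_{j\to\infty}\|(I-P_j)k^N(I-P_j)\|_{\XX\to\XX}\le C'd_N,
\]
with $C'$ independent of $N$. By (\ref{SW}), the essential norm of $k^N$ on $L_2$
is at most $C'd_N$. Since $k$ is self-adjoint, it is compact on $L_2$. So is
$(I-\Pi)f\Pi$.

{\it Step III: The coefficients.} Let $r_j\to0$ and $B(Y_j,2r_j)\subset\Omega$,
and put $f_j:=f(Y_j+r_j\,\cdot)$. Fix two different indices $i$ and $i'$, and let
$u\in C_0^\infty(B_2)$ equal $X_i^m/m!$ on $B_1$. The normalized rescaled copies
of $\nabla_mu$ lie in the range of $\Pi$ and tend weakly to zero. By Step~II
there are $v_j$ with $f_j\nabla_mu-\nabla_mv_j\to0$ in $L_2(B_1)$. In particular,
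$f_j-\partial_i^mv_j$ and $\partial_{i'}\partial_i^{m-1}v_j$ tend to zero there.
Hence
\[
\partial_{i'}f_j=\partial_{i'}(f_j-\partial_i^mv_j)
+\partial_i(\partial_{i'}\partial_i^{m-1}v_j)\longrightarrow0
\quad\text{in }W^{-1}_2(B_1).
\]
The index $i'$ is arbitrary. Ne\v cas' inequality {\bf\cite{Ne}},
\[
\inf_{z\in\CC}\|g-z\|_{L_2(B_1)}\le C\|\nabla g\|_{W^{-1}_2(B_1)},
\]
shows that the mean oscillation of $f_j$ on $B_1$ tends to zero.

Let $\omega(r)$ be the supremum of the mean oscillations of $f$ on balls of
radius at most $r$ whose doubles lie in $\Omega$. We have proved that
$\omega(r)\to0$. Finally, let $B=B(Y,r)$ with $Y\in\Omega$ and $\rho(Y)<2r$. In
a Lipschitz domain, a Whitney ball at $Z\in B\cap\Omega$ is joined to a fixed
one of radius comparable to $r$ by a chain of at most $C'\log(C'r/\rho(Z))$
Whitney balls, all of radius at most $C'r$. This logarithm has bounded mean on
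$B\cap\Omega$. So the mean oscillation of $f$ on $B\cap\Omega$ is at most
$C'\omega(C'r)$, and $f\in{\rm VMO}(\Omega)$.
\end{proof}

\subsection{Further comments}

For a single equation in dimension $n\ge3$, {\it ellipticity {\rm(\ref{E})} alone
can replace coercivity, and the index is zero}. Indeed, a constant scalar
elliptic operator is then properly elliptic, so it satisfies the conditions of
Lemma~\ref{lop} for every $e$. By compactness, (\ref{E}) and the smallness of
$\{A\}_{\Osc}$ give (\ref{L}), with a constant depending only on $n,m,\kappa$.
The matrices $(1-t)A+tA^{\top}$, $0\le t\le1$, all have the same symbol, so they
form a path of Fredholm operators on $V(\Omega)$. Transposition changes the sign
of the index, which must therefore vanish.

Uniqueness cannot be added to Theorem~\ref{T1} in general. By the half-space
computation in \S5.3, the Lam\'e system $\Delta-z\nabla\dv$ satisfies
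(\ref{E}) and (\ref{L}) for every complex $z\ne1,2$. For $z=n\ge3$ it has the
null-solution $(1-|X|^2)e_1$ in the unit ball.

Finally, Theorem~\ref{T3} concerns the class of all pointwise regular systems.
It does not say that (ii) is necessary for an individual operator, or for the
subclass of coercive ones. Nor do we claim that the dependence on $s$ in
(\ref{small}) is optimal.

\end{document}
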